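# Non-stationary Stochastic Optimization with an Unknown Variation Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sequential stochastic convex optimization when the total variation of the cost functions is at most an unknown budget $V$. For convex and strongly convex costs, under noisy gradient or noisy cost feedback, we show that not knowing $V$ increases the order of the minimax regret by only a constant factor, for every $0\le V\le T$. In particular, for general convex costs and noisy cost observations, one policy that knows neither $V$ nor the horizon $T$ has regret $O(d^6(\sqrt T+V^{1/3}T^{2/3}))$ in dimension $d$. Earlier bounds for this setting carry logarithmic factors in $T$, even when $V=0$. The main tool is a black-box reduction to nearly stationary problems that loses only a universal constant.

## 1. Introduction and Overview

**Background and motivation.** Besbes, Gur and Zeevi (2015), henceforth BGZ, consider a decision maker who faces convex costs $f_1,\ldots,f_T$ with total variation at most $V$ and competes with the minimizer of each $f_t$. Costs are convex or strongly convex, and feedback is a noisy gradient or a noisy cost. In three of these four settings, BGZ identify the order of the minimax regret using policies tuned to $V$. In the fourth, convex costs with cost feedback, they obtain the upper bound $V^{1/5}T^{4/5}$. They ask how closely the minimax regret can be approached when $V$ is unknown.

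**The adaptation problem.** Later work answers this question up to factors that grow with $\log T$. Rate optimality in the sense of BGZ requires a constant factor. The difference is not a formality, since a policy that tests for change on many time scales ordinarily pays for each scale and for the multiplicity of its tests. We show that both payments can be avoided.

**Overview of the main contributions.**

*1. A principle for adaptation.* Suppose an algorithm has regret $O(\sqrt m)$, with probability $0.99$, on nearly stationary problems of length $m$. It can then be converted into one policy with expected regret $O(\sqrt T+V^{1/3}T^{2/3})$ for all $V$ and $T$ (Theorem 1). The conversion does not use convexity.

*2. The fourth setting.* We construct such an algorithm for general convex costs (Theorem 2). It needs no Lipschitz or interior-minimizer condition, and only finite noise variance.

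*3. Rate optimality in all four settings.* Table 1 lists the resulting bounds. Their dependence on $V$ and $T$ cannot be improved, even by policies that know $V$ (Proposition 2).

| Costs | Feedback | Best earlier bound | This paper |
|---|---|---|---|
| convex | gradient | $\sqrt T+V^{1/3}T^{2/3}$ | same, under finite variance |
| strongly convex | gradient | $\log T+\sqrt{VT\log T}$ | $\log T+\sqrt{VT}$ |
| strongly convex | cost | $(d^{3/2}\sqrt T+dV^{1/3}T^{2/3})\,\mathrm{polylog}(dT)$ | $d\sqrt T+d^{2/3}V^{1/3}T^{2/3}$ |
| convex | cost | $(d^{3/2}\sqrt T+dV^{1/3}T^{2/3})\,\mathrm{polylog}(dT)$ | $d^6(\sqrt T+V^{1/3}T^{2/3})$ |

**Table 1.** Order of the regret when $V$ is unknown. The last row is optimal in $V$ and $T$, but not in $d$.

*4. A limit to adaptation.* Our results assume, as the BGZ definition of regret does, that nature fixes the costs in advance. Under cost feedback, this assumption cannot be dropped (Proposition 1).

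**Relation to literature.** The closest work is Wang (2022), who treats an unknown budget under cost feedback through the multi-scale reduction of Wei and Luo (2021). Wang also converts high-probability static regret bounds into the form that this reduction requires. Applying that conversion to the algorithm of Bakhtiari et al. (2026) gives the earlier bounds in the last two rows. Liu et al. (2025) treat known budgets up to logarithms, and prove a lower bound of order $d^{2/3}V^{1/3}T^{2/3}$ for strongly convex costs.

We borrow the idea of randomly scheduled short runs from Auer et al. (2019), Chen et al. (2019) and Wei and Luo (2021). Our tests, recursion and analysis differ from theirs. M. Zhang (2026) solves the related problem of an unknown number of switches in multi-armed bandits, up to logarithms.

Cutting-plane methods for noisy function values go back to Nemirovski and Yudin (1983). Agarwal et al. (2013) and Lattimore and György (2021) bound their cumulative regret up to logarithms. Carpentier et al. (2026) remove the logarithms for the terminal error in dimension one. We know of no earlier $O(\sqrt T)$ cumulative bound for general convex costs, even in the stationary case.

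The first row of Table 1 follows, for bounded gradients, from the path-length bound of Zhang, Lu and Zhou (2018). The earlier bound in the second row is due to Zhang, Yang, Jin and Zhou (2018).

**Structure of the paper.** §2 formulates the problem and §3 presents the general principle. §4 and §5 treat convex and strongly convex costs, and §6 concludes. All proofs are in Appendix A.

## 2. Problem Formulation

**Costs and feedback.** Let $\mathcal X\subset\mathbb R^d$ be a convex body of diameter $D$. Before play, nature fixes continuous convex functions $f_t:\mathcal X\to[0,1]$, together with a feedback law for each round and action. Let $x_t^*$ minimize $f_t$, and put $f_t^*=f_t(x_t^*)$.

In round $t$, a possibly randomized policy chooses $X_t$ using past observations. It then observes a fresh draw $Y_t$ from the corresponding law. There are two feedback structures.

- *Cost feedback:* $Y_t$ has mean $f_t(X_t)$ and variance at most $1$.
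- *Gradient feedback:* $f_t$ is differentiable, and $Y_t$ has mean $\nabla f_t(X_t)$ and second moment at most $G^2$.

Other bounds on the costs and the variance reduce to these by rescaling.

**Variation and regret.** For an interval $I$ of rounds, let
$$\operatorname{Var}(I)=\sum_{t:\ t-1,t\in I}\|f_t-f_{t-1}\|_\infty,\qquad \operatorname{Reg}(I)=\sum_{t\in I}\big(f_t(X_t)-f_t^*\big).$$
For $s,t\in I$,
$$|f_s^*-f_t^*|\le \operatorname{Var}(I),\qquad f_t(x_s^*)-f_t^*\le 2\operatorname{Var}(I).\tag{1}$$
Passing to a subsequence, or repeating the last cost, does not increase the variation.

We write $\mathcal R^\pi(V,T)$ for the supremum of $\mathbb E\operatorname{Reg}([1,T])$ under policy $\pi$ over instances with $\operatorname{Var}([1,T])\le V$. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

## 3. A General Principle for Designing Adaptive Policies

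This section concerns cost feedback. With a known budget, the restarting procedure of BGZ tolerates a nature that reacts to the history of play. We first show that adaptation to an unknown budget does not. Marinov and Zimmert (2021) and Qian and Wei (2026) give related separations for finitely many arms.

**Proposition 1 (No adaptation against a reactive nature).** *There is a stationary instance on $[-1,1]$, with a strongly convex quadratic cost, that has the following property. Suppose a policy has expected regret $R_0$ on it over $T$ rounds. Then a nature that sees past actions and feedback can force expected regret at least $T/32$, using strongly convex quadratics whose variation is at most $4R_0$ on every path.*

We now return to the model of §2. For the rest of this section, the action set is arbitrary, and each round's cost and feedback law come from an arbitrary fixed class. Costs lie in $[0,1]$ and variances are at most $1$.

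**Assumption 1 (Nearly stationary subroutine).** There are $A\ge1$ and $0<\beta\le A$ such that, for every $m$, some algorithm $\mathcal A_m$ satisfies
$$\mathbb P\big\{\operatorname{Reg}([1,m])\le A\sqrt m\big\}\ge0.99\qquad\text{whenever }\operatorname{Var}([1,m])\le\beta/\sqrt m .$$

**A candidate policy.** Divide all feedback by $A$. For $n$ a power of $4$, the procedure $\mathrm{Call}(n)$ plays $n$ rounds, unless it is cut off earlier. $\mathrm{Call}(1)$ plays any action. For $n\ge4$ there are three stages.

---

**Procedure $\mathrm{Call}(n)$.**

1. *Reference.* Execute $\mathrm{Call}(n/4)$. Let $\mu$ be its average feedback, projected onto $[0,1]$, and set $\mu'=(\mu-10^5/\sqrt n)_+$.

2. *Monitoring.* For each level $k=0,\ldots,\log_4n$, divide the coming rounds into blocks of length $m_k=4^{-k}n$. Set $p_0=1$ and $p_k=2^{-k}/(k(k+1))$ for $k\ge1$.
   - At the start of each level-$k$ block, independently with probability $p_k$, launch a fresh copy of $\mathcal A_{m_k}$. This *run* ends with its block.
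   - Each round is played by the shortest live run. The other runs pause and do not see that round.
   - Stop a run of length $m$ as soon as the sum of $Y_t-\mu$ over its own rounds exceeds $32\sqrt m$.
   - The *score* of such a run is $S=\sum_t\min\{(\mu'-Y_t)/\sqrt m,\,1\}$, summed over its own rounds.

   Raise an alarm, ending this stage, if either of the following occurs.

   (a) The level-$0$ run is stopped.

   (b) For some $k\ge1$, at the end of a level-$k$ block, the sum of $e^{S/2}-3$ over the level-$k$ runs so far is at least $50\cdot2^{k/2}$.

3. *Restarting.* After an alarm, fill the remaining rounds with at most three executions of $\mathrm{Call}(n/4)$.

---

Since $\mathrm{Call}(4n)$ begins with $\mathrm{Call}(n)$, these procedures define a single policy $\pi$ on an infinite horizon.

**Theorem 1 (Adaptation at a constant price).** *Under Assumption 1, for all $T\ge1$ and $V\ge0$,*
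$$\mathcal R^\pi(V,T)\le CA\Big(\sqrt T+(V/\beta)^{1/3}T^{2/3}\Big).$$

**Key ideas behind the proof.** A false alarm only multiplies the regret of a call by a constant, so a small constant false-alarm probability suffices. The launch probabilities make the cost of exploration summable over levels.

Test (b) detects both a small improvement that persists over many runs and a large improvement seen in one run. Its detection delay exceeds the ideal one, but a variation budget leaves polynomial slack at every scale except the critical one. The excess therefore sums geometrically. Clipping the scores, an idea related to Catoni (2012), gives exponential moments from a variance bound.

**Remark (Consequences).** By Markov's inequality, any family of known-budget policies with regret $A(\sqrt T+(V/\beta)^{1/3}T^{2/3})$ satisfies Assumption 1 with constants $(200A,\beta)$. For guarantees of this form, knowledge of $V$ is thus worth at most a universal factor.

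Similarly, suppose an algorithm has expected regret at most $a\sqrt m$ against every fixed action, where $a\ge1$. By (1), it satisfies Assumption 1 with constants $(300a,a)$, so Theorem 1 gives
$$\mathcal R^\pi(V,T)\le C\big(a\sqrt T+a^{2/3}V^{1/3}T^{2/3}\big).\tag{2}$$
For $q$-armed bandits with feedback in $[0,1]$, Audibert and Bubeck (2009) achieve $a=O(\sqrt q)$. This yields regret $O(\sqrt{qT}+(qV)^{1/3}T^{2/3})$ without knowledge of $V$.

## 4. Rate Optimality: The General Convex Case

**A lower bound on achievable performance.** The following result uses the block construction of BGZ. We include it to cover all four settings and all budgets. Strong convexity is meant in the sense of §5.

**Proposition 2 (Lower bounds).** *Let $\mathcal X=[-1,1]$, with additive standard Gaussian noise. Let $G=2$, and in the strongly convex case let $H=\nu=1/4$ and $\Lambda=1$. For $0\le V\le T$, every policy, even one that knows $V$ and $T$, satisfies*
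$$\mathcal R^\pi(V,T)\ge c\big(\log T+\sqrt{VT}\big)$$
*for strongly convex costs with gradient feedback. In each of the other three settings it satisfies*
$$\mathcal R^\pi(V,T)\ge c\big(\sqrt T+V^{1/3}T^{2/3}\big).$$

**Noisy access to the cost.** Our subroutine is an ellipsoid method. Given $m$, let $K$ be the largest integer with $2^{-K}\ge12000\,d^4/\sqrt m$. If $K<1$, play any fixed point. Otherwise, for $0\le i\le K$, set
$$\Gamma_i=2^{-i},\quad h_i=K-i+1,\quad r_i=\frac{2-1/h_i}{4d},\quad s_i=\frac1{256d^2h_i^2},\quad \epsilon_i=\frac{s_i\Gamma_i}{10\sqrt d},$$
$$n_i=\big\lceil1+24d^2\log(160d^32^{h_i})\big\rceil,\qquad \delta_i=\frac{2^{-h_i}}{100(4d+1)n_i}.$$

To *estimate at level $i$* the mean cost under a distribution, play independent draws from that distribution. Return the median of $\lceil8\log(1/\delta_i)\rceil$ group averages, each of $\lceil32/\epsilon_i^2\rceil$ observations.

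The algorithm maintains an ellipsoid $\mathcal E$, which initially contains $\mathcal X$. We always use coordinates in which the current $\mathcal E$ is the unit ball, and write $P(r)=\{x:\|x\|_1\le r\}$. To *cut* with a half-space means to replace $\mathcal E$ by the ellipsoid of Lemma A-3, which contains their intersection.

---

**Subroutine $\mathcal A_m$.**

1. If a vertex $y$ of $P(1/(2d))$ lies outside $\mathcal X$, cut with a half-space that contains $\mathcal X$ and has $y$ on its boundary. Repeat until there is no such vertex. Level $0$ is then *passed*.

2. For $i=1,\ldots,K$, with all estimates at level $i$:

   (a) Estimate the cost at $0$ and at the vertices of $P(r_i)$. If no vertex estimate exceeds the estimate at $0$ by more than $3\Gamma_i/4$, level $i$ is passed. Proceed to the next level.

   (b) Otherwise, let $y$ be such a vertex. Estimate the mean cost on each facet of the cube $y+[-s_i,s_i]^d$. Let $\hat w_j$ be the upper-facet estimate minus the lower-facet estimate in direction $j$, divided by $2s_i$. Cut with $\{x:\langle\hat w,x-y\rangle\le0\}$ and return to step 1.

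3. If level $K$ is passed, play $0$ for the remaining rounds.

If ever $\hat w=0$ or $\operatorname{vol}\mathcal E<(\Gamma_K/8)^d\operatorname{vol}\mathcal X$, play any fixed point of $\mathcal X$ from then on.

---

**Theorem 2 (Rate optimality under noisy cost access).** *For convex costs, this subroutine satisfies Assumption 1 with $A=Cd^6$ and $\beta=1$. Hence one policy, using neither $V$ nor $T$, satisfies for all $V$ and $T$*
$$\mathcal R^\pi(V,T)\le Cd^6\big(\sqrt T+V^{1/3}T^{2/3}\big).$$

**Key ideas in the proof.** The usual volume argument allows order $d^2\log m$ cuts, any of which might be expensive. However, passing level $i-1$ certifies that the target sublevel set already fills a substantial part of $\mathcal E$. Only $O(d^2(h_i+\log d))$ cuts can follow, so the expensive levels are visited a number of times that does not depend on $m$. Confidence levels also depend only on $d$ and $h_i$, much as in the phased elimination of Auer and Ortner (2010).

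**Noisy access to the gradient.** Here we aggregate step sizes, as in Zhang, Lu and Zhou (2018), with a quadratic correction in the style of van Erven and Koolen (2016).

For each power of two $m\le T$, keep a point $z_t^m\in\mathcal X$ and a weight $w_t^m$, starting from $w_1^m=m/(2T)$. Play the weighted average $X_t$ of these points. With $\Pi$ the projection onto $\mathcal X$, update
$$z_{t+1}^m=\Pi\big(z_t^m-\alpha_t^m[Y_t+H(z_t^m-X_t)]\big),\qquad w_{t+1}^m=w_t^me^{\min\{\xi_t^m,1\}},\tag{3}$$
where $\xi_t^m=\eta\langle Y_t,X_t-z_t^m\rangle-4\eta^2G^2\|X_t-z_t^m\|^2$.

**Theorem 3 (Rate optimality under noisy gradient access).** *With $H=0$, $\alpha_t^m=D/(G\sqrt m)$ and $\eta=1/(4GD\sqrt T)$, policy (3) satisfies, for all $V$,*
$$\mathcal R^\pi(V,T)\le C\big(GD\sqrt T+(GD)^{2/3}V^{1/3}T^{2/3}\big).$$

## 5. Rate Optimality: The Strongly Convex Case

**Preliminaries.** As in BGZ, assume that $H\mathbf I\preceq\nabla^2f_t\preceq\Lambda\mathbf I$ with $H>0$, and that $\mathcal X$ contains the ball of radius $\nu$ around each $x_t^*$. In this setting BGZ measure variation only on the convex hull of the minimizers. The results below also hold for that smaller variation, since their proofs compare costs at different times only through (1).

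### 5.1 Noisy access to the gradient

**Theorem 4.** *With $\alpha_t^m=2/(H\min\{t,m\})$ and $\eta=H/(10G^2)$, policy (3) satisfies, for all $V$,*
$$\mathcal R^\pi(V,T)\le C\Big(\frac{G^2}{H}\log(2T)+G\sqrt{VT/H}\Big).$$
*The parameters $\Lambda$ and $\nu$ play no role in this result.*

### 5.2 Noisy access to the cost

We use the one-point gradient estimate of Flaxman et al. (2005). Let $\mathcal X_\nu$ be the set of points whose $\nu$-ball lies in $\mathcal X$, and let $U_t$ be independent and uniform on the unit sphere. Start from $Z_1\in\mathcal X_\nu$, put $b_t^2=\nu^2d/\sqrt{t+d^2}$, and set
$$X_t=Z_t+b_tU_t,\qquad Z_{t+1}=\Pi_{\mathcal X_\nu}\Big(Z_t-\frac{d\,Y_tU_t}{H(t+d^2)\,b_t}\Big).\tag{4}$$

**Theorem 5.** *Let $\kappa=3+2/(H\nu^2)+2\Lambda\nu^2$. Algorithm (4) satisfies Assumption 1 with $A=100\kappa d$ and $\beta=d$. Hence one policy satisfies, for all $V$ and $T$,*
$$\mathcal R^\pi(V,T)\le C\kappa\big(d\sqrt T+d^{2/3}V^{1/3}T^{2/3}\big).$$

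## 6. Concluding Remarks

**On the transition from stationary to non-stationary settings.** In each setting, one policy attains the stationary rate for small budgets and the non-stationary rate for large ones. The transition occurs at $V\asymp T^{-1/2}$, except for strongly convex costs with gradient feedback, where it occurs at $V\asymp(\log T)^2/T$.

**On the dimension.** We do not determine the optimal power of $d$ in Theorem 2. It is open even for stationary costs, where it lies between $4/3$ (Rajaraman and Han, 2026) and $3/2$, up to logarithms.

Under sub-Gaussian noise, Bakhtiari et al. (2026) obtain static regret $d^{3/2}\sqrt m\,\mathrm{polylog}(dm)$ with high probability. For a known horizon, (2) then recovers the earlier bound in the last row of Table 1, which is preferable when $d$ is large relative to $\log T$. We do not know whether the factor $d^{3/2}$ can be had without logarithms in $T$. We have not tried to optimize the numerical constants.

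## A. Proofs of main results

We use two elementary inequalities, valid for all real $z$:
$$e^{\min\{z,1\}}\le1+z+z^2,\qquad \min\{z,1\}\ge z-z^2/4.\tag{A-1}$$

### Proof of Proposition 1

Let $f^0(x)=(1+x^2)/4$ and $f^\sigma(x)=f^0(x)+\sigma x/4$ for $\sigma=\pm1$. Then $\min f^\sigma=3/16$ and $\|f^{+1}-f^{-1}\|_\infty=1/2$.

Given $\sigma$ and $x$, let the feedback be $f^0(x)+\sigma/(4x)$ with probability $x^2$, an event we call a *disclosure*. Otherwise let it be $f^0(x)$. Its mean is $f^\sigma(x)$ and its variance is at most $1/16$.

In the stationary instance, a fresh uniform $\sigma$ is part of each round's noise, so the cost is $f^0$. The expected number of disclosures is $\mathbb E\sum X_t^2=4R_0$.

The reactive nature uses the cost $f^\sigma$ with a uniform $\sigma$, which it redraws after each of the first $\lfloor8R_0\rfloor$ disclosures. Its variation is at most $4R_0$. Let $\tau$ be the time of the next disclosure after these. Through time $\tau$, actions and observations have the same law in both instances, so Markov's inequality gives $\mathbb P(\tau\le T)\le1/2$.

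On $\{t\le\tau\}$, the current sign is uniform given the observed past and $X_t$. The conditional regret in round $t$ is therefore $f^0(X_t)-3/16\ge1/16$. Summing over $t$ gives the claim. ∎

### Proof of Theorem 1

**Step 1 (Preliminaries).** Divide costs and feedback by $A$, and put $\Delta(I)=\operatorname{Var}(I)/\beta$, computed from the original costs. Costs remain in $[0,1]$ and variances remain at most $1$. Since $\beta\le A$, we have $|f_s^*-f_t^*|\le\Delta(I)$ for $s,t\in I$. Algorithm $\mathcal A_m$ now has regret at most $\sqrt m$, with probability $0.99$, whenever $\Delta\le m^{-1/2}$.

Consider a call of size $n$ on an interval $I$, where $|I|\le n$, and condition on the history before it. Suppose it reaches the monitoring stage. Let $I_1$ and $J$ be the rounds of its first and second stages, and define
$$f_-=\min_{t\in I}f_t^*,\qquad\gamma=(\mu-f_-)_+.$$
The average noise on $I_1$ has mean zero and variance at most $4/n$. Therefore
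$$\mathbb E\gamma\le\Delta(I)+\frac4n\,\mathbb E\operatorname{Reg}(I_1)+\frac2{\sqrt n},\qquad \mathbb P\Big\{\mu<f_--\frac{20}{\sqrt n}\Big\}\le0.01.\tag{A-2}$$

For the analysis, continue the monitoring stage for $n$ rounds. In this continuation, ignore alarms, repeat the last cost and feedback law of $I$ if necessary, and skip rounds with no live run. Number these rounds from $1$. Then $J=[1,\tau]$ for a stopping time $\tau$.

Give each level its own independent randomness for launches, actions and feedback. The rounds available to a run depend only on $\mu$ and on shorter runs, which never depend on longer ones. Conditional on these, the run faces a fixed subsequence of the costs in its block. Thus, given the history before its block and given its launch, a run of length $m$ has three properties.

- **(P1)** If its block has $\Delta\le m^{-1/2}$, its regret is at most $\sqrt m$ with probability at least $0.99$. To see this, pad the subsequence to length $m$ and note that regret increments are nonnegative.
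- **(P2)** Let $M$ be the largest absolute partial sum of $Y_t-f_t(X_t)$ over its rounds. The inequalities of Kolmogorov and Doob give $\mathbb P(M>x\sqrt m)\le x^{-2}$ and $\mathbb EM\le2\sqrt m$.
- **(P3)** Over any initial segment of its rounds, $\sum(f_t(X_t)-\mu)\le33\sqrt m+M$. Indeed, the stopping rule controls all rounds but the last, which contributes at most $1$.

Finally, the launch probabilities satisfy
$$\sum_{k\ge0}4^kp_k\sqrt{m_k}\le2\sqrt n,\qquad\sum_{k\ge0}4^kp_km_k\le\frac{3n}2,\qquad\sum_{k\ge2}p_k\le\frac18.\tag{A-3}$$

**Step 2 (Nearly stationary calls).**

**Lemma A-1.** *A call of size $n$ with $\Delta(I)\le n^{-1/2}$ has expected regret at most $200\sqrt n$.*

*Proof.* We use induction on $n$, the case $n=1$ being trivial. The reference stage costs at most $100\sqrt n$ in expectation. Hence (A-2) gives $\mathbb E\gamma\le403/\sqrt n$.

By (P3), a run has regret at most $33\sqrt m+M+m\gamma$. By (P1) and (P2), its expected regret given $\mu$ is therefore at most $36\sqrt m+0.01m\gamma$. By (A-3), monitoring costs at most $72\sqrt n+0.015\,n\,\mathbb E\gamma\le79\sqrt n$.

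Consider test (a). With probability at least $0.97$, the level-$0$ run has regret at most $\sqrt n$, its $M$ is at most $10\sqrt n$, and $\mu\ge f_--20/\sqrt n$. Its partial sums of $Y_t-\mu$ are then at most $(1+10+21)\sqrt n$, so it is not stopped.

Consider test (b). By Markov's inequality, $\gamma\le10^5/\sqrt n$ except with probability $0.005$. In that case $\mu'\le f_-$. Each $(\mu'-Y_t)/\sqrt m$ then has nonpositive conditional mean and conditional second moment at most $2/m$. By (A-1), each run satisfies $\mathbb Ee^S\le e^2$, conditionally on the history before its block.

The contribution of a level-$k$ block to the test therefore has nonpositive conditional mean and conditional second moment at most $17p_k$. By Kolmogorov's inequality, test (b) fires with probability at most
$$\sum_{k\ge1}\frac{17\cdot4^kp_k}{2500\cdot2^k}<0.01.$$

An alarm thus has probability at most $0.05$. By induction, the calls that follow it cost at most $300\sqrt n$ in conditional expectation. The total is at most $(100+79+15)\sqrt n$. ∎

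**Step 3 (Regret before an alarm).**

**Lemma A-2.** *For any call and any $\ell=m_{k_0}$ with $k_0\ge1$, conditionally on the history at the start of monitoring,*
$$\mathbb E\operatorname{Reg}(J)\le C\Big[\frac{\mathbb E|J|}{\sqrt\ell}+\ell\,\mathbb E\Delta(J)+\sqrt n\,(n/\ell)^{3/8}+\sqrt n\,(\gamma\sqrt n)^{1/4}\Big].$$

*Proof.* Put $u_t=\mu'-f_t^*$, so that $u_t\le\gamma\le1$. By (P2), (P3), (A-3) and $\mu-\mu'\le10^5/\sqrt n$,
$$\mathbb E\operatorname{Reg}(J)\le C\sqrt n+\mathbb E\sum_{t\le\tau}u_t .$$
For $k=k_0+j$ with $j\ge0$, define $\theta_k=20(j+1)/\sqrt{m_k}$. We have $\theta_{k+1}\le4\theta_k$, and the last threshold exceeds $1$. Hence
$$\sum_{t\le\tau}u_t\le\frac{20\tau}{\sqrt\ell}+4\sum_{k\ge k_0}\theta_kN_k,\qquad N_k=\#\{t\le\tau:u_t>\theta_k\}.\tag{A-4}$$

Fix $k$ and write $m=m_k$. Call a level-$k$ block *informative* if it has $\Delta\le m^{-1/2}$ and contains a round with $u_t>\theta_k$. Throughout such a block, $u_t\ge(20j+19)/\sqrt m$.

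Given that a run is launched in an informative block, the following events fail with probabilities at most $1/4$, $1/100$, $1/16$ and $1/8$, respectively.

1. At least $m/2$ rounds are available to the run. This follows from (A-3) and Markov's inequality.
2. Its regret is at most $\sqrt m$, by (P1).
3. Its $M$ is at most $4\sqrt m$, by (P2).
4. The sum of $(\mu'-Y_t)^2$ over its rounds is at most $16m$, by Markov's inequality.

All four hold with probability at least $1/2$. Since $f_t^*\le\mu$ in the block, the partial sums of $Y_t-\mu$ are then at most $5\sqrt m$, so the run is not stopped. By (A-1),
$$S\ge\tfrac12(20j+19)-1-4-4\ge10j,\qquad\text{and so}\qquad e^{S/2}\ge4^j .$$

Among the level-$k$ blocks that start by time $\tau$, let $B_k$ count the informative ones. Let $L_k$ count those with a launch, and let $F_k$ count those whose run has $e^{S/2}\ge4^j$. Whether a block starts by time $\tau$ is determined before it starts. Therefore
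$$\mathbb EF_k\ge\tfrac12p_k\,\mathbb EB_k,\qquad \mathbb EL_k\le p_k(\mathbb E\tau/m+1).$$
All but the last of these blocks end without an alarm, so test (b) gives
$$F_k\le1+4^{-j}\big(50\cdot2^{k/2}+3L_k\big).$$
At most $\sqrt m\,\Delta(J)$ blocks contained in $J$ have $\Delta>m^{-1/2}$. Hence $N_k\le m(B_k+\sqrt m\,\Delta(J)+1)$.

Combining these bounds with $\sqrt m/p_k=k(k+1)\sqrt n$ and $m=4^{-j}\ell$ gives
$$\theta_k\mathbb EN_k\le C(j+1)\Big[2^{-j}\frac{\mathbb E\tau}{\sqrt\ell}+4^{-j}\ell\,\mathbb E\Delta(J)+\sqrt n\,k^22^{k/2}4^{-j}+\sqrt n\,k^2\Big].$$

Now sum over $k$. The first two terms give the first two terms of the lemma. The third gives at most
$$C\sqrt n\,k_0^22^{k_0/2}\le C\sqrt n\,(n/\ell)^{3/8}.$$
For the fourth, note that $N_k=0$ unless $\theta_k<\gamma$, which requires $2^k\le\gamma\sqrt n$. Since $j+1\le k$, this term contributes at most
$$C\sqrt n\sum_{2^k\le\gamma\sqrt n}k^3\le C\sqrt n\,(\gamma\sqrt n)^{1/4}.$$
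Substituting into (A-4) proves the lemma. ∎

**Step 4 (Regret over $T$ periods).** Let $N$ be the power of $4$ with $T\le N<4T$. The policy is $\mathrm{Call}(N)$, cut off at time $T$. Fix an instance, let $R\le T$ be its expected regret, and put $W=V/\beta$. If $W>N$, the theorem is trivial.

Otherwise, let $m_*\le N$ be the largest power of $4$ with $m_*^{3/2}W\le N$, and set $Q=N/\sqrt{m_*}$. Then
$$m_*W\le Q,\qquad Q\le\sqrt N+2W^{1/3}N^{2/3}.$$
It suffices to show that $R\le CQ$.

Call a call *quiet* if its size satisfies $n\le m_*$ and its interval satisfies $\Delta(I)\le n^{-1/2}$. Call it *active* otherwise. This status is known when the call begins. Calls of size $1$, and subcalls of quiet calls, are quiet. Thus the horizon is partitioned into maximal quiet calls and monitoring stages of active calls.

Calls of size $n$ occupy disjoint intervals, and there are at most $N/n$ of them. If $n<m_*$, at most $W\sqrt n$ of them are active. Put $\rho_n=n/m_*$ and $\omega_n=\min\{\rho_n^{-1/2},\rho_n\}$. On every path,
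$$\sum_{\text{active calls of size }n}\sqrt n\le Q\omega_n.\tag{A-5}$$

A maximal quiet call is either the root or one of at most four children of an active call. By Lemma A-1 and (A-5), these calls cost at most $CQ(1+\sum_n\omega_n)\le CQ$. Here and below, $n$ ranges over powers of $4$.

Apply Lemma A-2 to each active call, with $\ell=\min\{m_*,n/4\}$. The monitoring intervals are disjoint across all calls, so their lengths sum to at most $T$ and their variations sum to at most $W$. The first three terms of the lemma therefore total at most
$$C\Big(\frac T{\sqrt{m_*}}+m_*W+Q\sum_n\omega_n\max\{1,\rho_n\}^{3/8}\Big)\le CQ.$$

For the last term, sum (A-2) over the active calls of size $n$ that reach the monitoring stage. Their reference stages are disjoint, so
$$\mathbb E\sum n\gamma\le nW+4R+2Q\omega_n\le C(Q+R)\max\{1,\rho_n\}.$$
By Hölder's inequality and (A-5),
$$\mathbb E\sum\sqrt n\,(\gamma\sqrt n)^{1/4}\le C\,Q^{3/4}(Q+R)^{1/4}\,\omega_n^{3/4}\max\{1,\rho_n\}^{1/4}.$$
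The factor depending on $n$ equals $\min\{\rho_n^{3/4},\rho_n^{-1/8}\}$, whose sum is bounded by a universal constant. We conclude that $R\le CQ+CQ^{3/4}(Q+R)^{1/4}$. Since $R$ is finite, $R\le CQ$. Multiplying by $A$ completes the proof. ∎

### Proof of Proposition 2

For $0<\epsilon\le1$ and gradient feedback with convex costs, take
$$f^\pm(x)=\tfrac12+\tfrac14\big(|x|-\tfrac12\big)_+^2\pm\epsilon x/16 .$$
In the other three settings, take
$$f^\pm(x)=\tfrac14(1+x^2)\pm\tfrac{\epsilon}{16}\sin(x/\sqrt\epsilon).$$
Both pairs are admissible, have interior minimizers, and satisfy $\|f^+-f^-\|_\infty\le\epsilon/8$. Evaluating the first pair at $\mp1/2$ and the second at $\mp\sqrt\epsilon/8$ shows that
$$(f^+-\min f^+)+(f^--\min f^-)\ge c\epsilon\quad\text{everywhere}.$$

Divide time into blocks of length $m$, and draw an independent uniform sign for each block.

- For strongly convex costs with gradient feedback, set $m=\min\{T,\lceil\sqrt{T/V}\rceil\}$ and $\epsilon=1/m$.
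- Otherwise, set $m=\min\{T,\lceil(T/V)^{2/3}\rceil\}$ and $\epsilon=m^{-1/2}$.

When $V=0$, take $m=T$. In each case the variation is at most $(\lceil T/m\rceil-1)\epsilon/8\le V$.

The two feedback means differ by at most $1/(8\sqrt m)$. Over one block, the Kullback–Leibler divergence between the two signs is therefore at most $1/128$. By Pinsker's inequality, the two laws of each $X_t$ have total variation distance at most $1/16$. Every round thus has expected regret at least $c\epsilon$, which proves all the bounds except the $\log T$ term.

For that term, use the stationary cost $(x-\theta)^2/4$, with a fixed smooth prior on $|\theta|\le1/2$. Gradient feedback amounts to observing $\theta/2$ in Gaussian noise. The van Trees inequality gives Bayes regret at least $c/t$ in round $t$. ∎

### Proof of Theorem 2

We first record the standard shallow-cut estimate.

**Lemma A-3.** *The set $\{\|z\|\le1,\ z_1\le1/(2d)\}$ lies in an ellipsoid whose volume is at most $e^{-1/(24d)}$ times that of the unit ball.*

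*Proof.* Put $a=1/(2d)$ and $\lambda=1/(3d)$. The set lies in $\{\|z\|^2+\lambda(z_1+1)(z_1-a)\le1\}$. Completing the square shows that the squared volume ratio is at most
$$\frac{(1+\lambda a+\lambda^2/4)^d}{1+\lambda}\le\exp\Big(-\frac\lambda2+\frac{3d\lambda^2}4\Big)=e^{-1/(12d)}.\qquad∎$$

Every cut in the subroutine passes through a point of norm at most $1/(2d)$, so the lemma applies after a rotation.

**Step 1 (Preliminaries).** If $K<1$, the regret is at most $m\le24000\,d^4\sqrt m$. Assume $K\ge1$. Put $f=f_1$, with minimizer $x^*$ and minimum $f^*$. Then $\|f_t-f\|_\infty\le m^{-1/2}$, so the regret differs from $\sum(f(X_t)-f^*)$ by at most $2\sqrt m$.

Since $2^{h-1}/h^2\ge4/9$ for positive integers $h$, our choice of $K$ gives $m^{-1/2}\le\epsilon_i/2$ for every $i$. Each observation has variance at most $2$. By Chebyshev's inequality, a group average is within $\epsilon_i$ of the corresponding mean of $f$ with probability at least $3/4$. By Hoeffding's inequality, a level-$i$ estimate is accurate to within $\epsilon_i$ with conditional probability at least $1-\delta_i$.

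In Steps 2 and 3, assume that all estimates so far are accurate. Passing level $i$ then implies
$$f\le f(0)+\Gamma_i\quad\text{on }P(r_i).\tag{A-6}$$
This also holds at level $0$, because costs lie in $[0,1]$.

**Step 2 (Validity of the cuts).** We claim that every cut retains
$$\mathcal S=\{x\in\mathcal X:f(x)\le f^*+\Gamma_K/8\}.$$
This is immediate for cuts in step 1 of the subroutine. Consider a cut at level $i$, and assume inductively that $\mathcal S\subset\mathcal E$. Accuracy gives $f(y)\ge f(0)+\Gamma_i/2$.

Let $g=r_{i-1}-r_i\ge1/(8dh_i^2)$. Level $i-1$ was passed, so $f\le f(y)+2\Gamma_i$ on the $\ell_1$-ball of radius $g$ around $y$. Let $X$ be uniform on the cube used by the algorithm. Since $\|2(X-y)\|_1\le2ds_i\le g/16$, convexity gives
$$f(2X-y)\le f(y)+\Gamma_i/8.$$

Put $w=\mathbb E\nabla f(X)$; the gradient exists almost everywhere and is bounded on the cube. Adding the tangent inequalities at $X$ for the points $x$ and $2X-y$ yields
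$$f(x)+f(2X-y)\ge2f(X)+\langle\nabla f(X),x-y\rangle .$$
Taking expectations and using $\mathbb Ef(X)\ge f(y)$, we obtain
$$f(x)\ge f(y)-\Gamma_i/8+\langle w,x-y\rangle .$$
For $x\in\mathcal S$ we have $f(x)\le f(y)-3\Gamma_i/8$, and therefore $\langle w,x-y\rangle\le-\Gamma_i/4$.

By the fundamental theorem of calculus, $w_j$ is the difference of the two facet means divided by $2s_i$. Hence $\|\hat w-w\|\le\sqrt d\,\epsilon_i/s_i=\Gamma_i/10$. Since $\|x-y\|\le3/2$, it follows that $\langle\hat w,x-y\rangle<0$ on $\mathcal S$. This proves the claim and shows that $\hat w\ne0$.

The set $\mathcal S$ contains a copy of $\mathcal X$ shrunk toward $x^*$ by the factor $\Gamma_K/8$. Thus the volume stopping condition is not met either.

**Step 3 (Counting visits).** Suppose level $i$ is passed, and put $a=1/(4d^{3/2})$. The set $P(r_i)$ contains the Euclidean ball of radius $a$, and hence contains $-ax^*$. Convexity along the segment from $-ax^*$ to $x^*$, together with (A-6), gives $f(0)-f^*\le\Gamma_i/a$. Thus
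$$f\le f^*+5d^{3/2}\Gamma_i\quad\text{on }P(r_i).\tag{A-7}$$
Shrinking $P(r_i)$ toward $x^*$ by the factor $\Gamma_K/(40d^{3/2}\Gamma_i)$ produces a subset of $\mathcal S$. Consequently
$$\operatorname{vol}\mathcal S\ge\big(160d^32^{K-i}\big)^{-d}\operatorname{vol}\mathcal E .$$
By Step 2 and Lemma A-3, at most $24d^2\log(160d^32^{K-i})$ cuts follow.

Level $i$ is visited only after level $i-1$ is passed, and successive visits are separated by a cut. Hence level $i$ is visited at most $n_i$ times.

**Step 4 (Probability and regret).** Each visit makes at most $4d+1$ estimates. By Step 3, the first inaccurate estimate, if there is one, is among the first $(4d+1)n_i$ estimates of some level $i$. The probability that one exists is at most $\sum_i2^{-h_i}/100<0.01$.

Assume there is none. Every point played at level $i$ lies in $P(r_{i-1})$, so by (A-7) its excess cost is at most $10d^{3/2}\Gamma_i$. Each estimate uses at most $Cd^5h_i^4(h_i+\log d)\Gamma_i^{-2}$ rounds. All estimates together therefore cost at most
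$$\frac{Cd^{19/2}}{\Gamma_K}\sum_{h\ge1}2^{-h}h^4(h+\log d)^2\le Cd^{11/2}\log^2(2d)\sqrt m .$$
Playing the final center costs at most $5d^{3/2}\Gamma_Km\le Cd^{11/2}\sqrt m$. The total is at most $Cd^6\sqrt m$, which verifies Assumption 1. Theorem 1 gives the second statement. ∎

### Proof of Theorems 3 and 4

**Step 1 (Aggregation).** Strong convexity and $\|\nabla f_t\|\le G$ imply $HD\le2G$. Thus $\eta GD\le1/4$ in both theorems.

Put $v_t^m=\eta^2G^2\|X_t-z_t^m\|^2\le1/16$. Given the past, the second moment of $\xi_t^m$ is at most $2v_t^m+32(v_t^m)^2\le4v_t^m$. By (A-1),
$$\mathbb E\big[e^{\min\{\xi_t^m,1\}}\mid\text{past}\big]\le1+\eta\langle\nabla f_t(X_t),X_t-z_t^m\rangle .$$
Since $X_t$ is the weighted average of the points $z_t^m$, the total weight is a supermartingale. It starts below $1$, so Jensen's inequality gives $\mathbb E\log w_{T+1}^m\le0$.

Fix $m$, drop the superscripts, and define $\ell_t(z)=\langle Y_t,z\rangle+\frac H2\|z-X_t\|^2$. The second inequality in (A-1) yields
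$$\mathbb E\sum_t\big(\ell_t(X_t)-\ell_t(z_t)\big)\le\frac{\log(2T/m)}\eta+\Big(5\eta G^2-\frac H2\Big)\mathbb E\sum_t\|X_t-z_t\|^2 .$$
This is at most $CGDT/\sqrt m$ in Theorem 3, and at most $10G^2\log(2T)/H$ in Theorem 4.

**Step 2 (Tracking).** Let $u_t$ be the average of $x_{t-m+1}^*,\ldots,x_t^*$, where $f_s=f_1$ and $x_s^*=x_1^*$ for $s\le0$. Put $u_{T+1}=u_T$. Convexity and (1) give $\sum_t(f_t(u_t)-f_t^*)\le2mV$. Moreover,
$$\mathbb E[f_t(X_t)-f_t(u_t)]\le\mathbb E[\ell_t(X_t)-\ell_t(u_t)].$$

Write $a_t=\|z_t-u_t\|$ and $e_t=\|u_{t+1}-u_t\|$. The projection inequality, together with $\|z_{t+1}-u_t\|^2\ge a_{t+1}^2-2a_{t+1}e_t$, gives
$$\ell_t(z_t)-\ell_t(u_t)\le\frac{a_t^2-a_{t+1}^2}{2\alpha_t}+\frac{a_{t+1}e_t}{\alpha_t}-\frac H2a_t^2+\frac{\alpha_t}2\|\nabla\ell_t(z_t)\|^2.\tag{A-8}$$

**Step 3 (Convex costs).** Here $e_t\le D/m$, so (A-8) sums in expectation to at most $2GDT/\sqrt m$. The regret is at most $CGDT/\sqrt m+2mV$.

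Choose $m$ within a factor of two of $\min\{T,(GDT/V)^{2/3}\}$. If this quantity is below $1$, use the trivial bound $GDT$ instead. Theorem 3 follows.

**Step 4 (Strongly convex costs).** The first term of (A-8) sums to at most $\frac H4\sum a_t^2$. The second term is at most $\frac H4a_{t+1}^2+\frac H4m^2e_t^2$, and it vanishes for $t=T$. The third term absorbs both sums of $a_t^2$.

For $t<T$ we have $me_t=\|x_{t+1}^*-x_{t+1-m}^*\|$. Strong convexity and (1) therefore give
$$\tfrac H4m^2e_t^2\le\operatorname{Var}([t+1-m,t+1]),$$
and these terms sum to at most $mV$. Finally, $\mathbb E\|\nabla\ell_t(z_t)\|^2\le9G^2$. The regret is thus at most
$$C\frac{G^2}H\Big(\log(2T)+\frac Tm\Big)+3mV .$$
Choose $m$ within a factor of two of $\min\{T,G\sqrt{T/(HV)}\}$. If this quantity is below $1$, use the trivial bound $GDT\le2G^2T/H$ instead. Theorem 4 follows. ∎

### Proof of Theorem 5

The actions are feasible because $b_t\le\nu$. If $m\le d^2$, the regret is at most $m\le d\sqrt m$. Assume $m>d^2$ and $\operatorname{Var}([1,m])\le d/\sqrt m$.

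For $z\in\mathcal X_\nu$, let $\bar f_t(z)$ be the average of $f_t$ over the ball of radius $b_t$ around $z$. This function is $H$-strongly convex, and $0\le\bar f_t-f_t\le\Lambda b_t^2/2$. Also $\mathbb Ef_t(X_t)\le\mathbb Ef_t(Z_t)+\Lambda b_t^2/2$.

By the divergence theorem, $dY_tU_t/b_t$ has conditional mean $\nabla\bar f_t(Z_t)$. Its conditional second moment is at most $2d^2/b_t^2$. Summing the projection inequality against $x_1^*\in\mathcal X_\nu$ gives
$$\mathbb E\sum_{t\le m}\big(\bar f_t(Z_t)-\bar f_t(x_1^*)\big)\le\frac{Hd^2}2\|Z_1-x_1^*\|^2+\sum_{t\le m}\frac{d^2}{H(t+d^2)b_t^2}\le d^2+\frac{2d\sqrt m}{H\nu^2}.$$
Here we used $\frac H2\|Z_1-x_1^*\|^2\le f_1(Z_1)-f_1^*\le1$.

Smoothing and perturbation add at most $\Lambda\sum b_t^2\le2\Lambda\nu^2d\sqrt m$. By (1), replacing $x_1^*$ with $x_t^*$ adds at most $2d\sqrt m$. The expected regret is therefore at most $\kappa d\sqrt m$. Markov's inequality verifies Assumption 1, and Theorem 1 completes the proof. ∎

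## References

- Agarwal, A., D. Foster, D. Hsu, S. Kakade, and A. Rakhlin (2013). Stochastic convex optimization with bandit feedback. *SIAM J. Optimization*.
- Audibert, J.-Y. and S. Bubeck (2009). Minimax policies for adversarial and stochastic bandits. *COLT*.
- Auer, P., P. Gajane, and R. Ortner (2019). Adaptively tracking the best bandit arm with an unknown number of distribution changes. *COLT*.
- Auer, P. and R. Ortner (2010). UCB revisited. *Periodica Mathematica Hungarica*.
- Bakhtiari, A., K. Jamieson, T. Lattimore, and L. Ratliff (2026). Adversarial bandit convex optimization with $d^{3/2}\sqrt n$ regret. arXiv:2611.33531.
- Besbes, O., Y. Gur, and A. Zeevi (2015). Non-stationary stochastic optimization. *Operations Research*. arXiv:1307.5449.
- Carpentier, A., C. Rouyer, A. Tsybakov, and A. Akhavan (2026). Sharp optimal algorithm for derivative-free stochastic convex optimization in one dimension. arXiv:2607.12938.
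- Catoni, O. (2012). Challenging the empirical mean and empirical variance. *Ann. Inst. H. Poincaré Probab. Statist.*
- Chen, Y., C.-W. Lee, H. Luo, and C.-Y. Wei (2019). A new algorithm for non-stationary contextual bandits. *COLT*.
- van Erven, T. and W. Koolen (2016). MetaGrad: Multiple learning rates in online learning. *NeurIPS*.
- Flaxman, A., A. Kalai, and H. B. McMahan (2005). Online convex optimization in the bandit setting. *SODA*.
- Lattimore, T. and A. György (2021). Improved regret for zeroth-order stochastic convex bandits. *COLT*.
- Liu, X., D. Baudry, J. Zimmert, P. Rebeschini, and A. Akhavan (2025). Non-stationary bandit convex optimization: A comprehensive study. arXiv:2506.02980.
- Marinov, T. and J. Zimmert (2021). The Pareto frontier of model selection for general contextual bandits. *NeurIPS*.
- Nemirovski, A. and D. Yudin (1983). *Problem Complexity and Method Efficiency in Optimization*. Wiley.
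- Qian, J. and C.-Y. Wei (2026). Achieving optimal static and dynamic regret simultaneously in bandits with deterministic losses. arXiv:2602.07418.
- Rajaraman, N. and Y. Han (2026). The price of hidden curvature. arXiv:2607.18652.
- Wang, Y. (2022). On adaptivity in non-stationary stochastic optimization with bandit feedback. arXiv:2210.05584.
- Wei, C.-Y. and H. Luo (2021). Non-stationary reinforcement learning without prior knowledge. *COLT*.
- Zhang, L., S. Lu, and Z.-H. Zhou (2018). Adaptive online learning in dynamic environments. *NeurIPS*.
- Zhang, L., T. Yang, R. Jin, and Z.-H. Zhou (2018). Dynamic regret of strongly adaptive methods. *ICML*.
- Zhang, M. (2026). Toward optimal switching regret for multi-armed bandits with oblivious adversary. arXiv:2609.13547.
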